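# A short proof of the Chiron–Mariş theorem on traveling waves with nonzero conditions at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Chiron and Mariş on the existence, compactness and orbital stability of traveling waves that minimize the energy at fixed momentum, in any dimension $N\ge2$. Compactness follows from a convolution and from adding test functions to a minimizing sequence. The same two tools give their two-dimensional existence theorem for potentials of either sign. We also show that the positivity of the threshold momentum for $N\geq 3$ needs a condition on the nonlinearity that is implicit in the original proof, and we find the optimal exponent in this condition.

## 1. Introduction

This paper concerns the equation
$$i\partial_t\Phi+\Delta\Phi+F(|\Phi|^2)\Phi=0\quad\text{in }\mathbf R^N,\qquad |\Phi|\to1\ \text{ as }|x|\to\infty,\tag{1.1}$$
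where $N\ge2$. It describes superfluids, Bose–Einstein condensates and dark solitons in optics. The basic example is the Gross–Pitaevskii equation, $F(s)=1-s$. With the usual normalization $F'(1)=-1$, the speed of sound is $v_s=\sqrt2$.

Put $V(s)=\int_s^1F$. The flow formally preserves the energy and the momentum,
$$E(\psi)=\int|\nabla\psi|^2+V(|\psi|^2),\qquad Q(\psi)=\int\langle i\partial_1\psi,\psi\rangle .$$
The meaning of the second integral is given in Section 2. A traveling wave of speed $c$ is a solution $\psi(x_1+ct,x')$. Its profile is a critical point of $E-cQ$:
$$ic\,\partial_1\psi+\Delta\psi+F(|\psi|^2)\psi=0.\tag{1.2}$$

For the Gross–Pitaevskii equation, these waves were computed by Jones and Roberts [JR]. Béthuel, Gravejat and Saut [BGS] obtained minimizers of $E$ at fixed $Q$ for $N=2,3$ as limits of minimizers on tori. Chiron and Mariş [CM] treated general nonlinearities and proved that all minimizing sequences are precompact, which yields stability. Their proof rests on the regularization by a penalized Ginzburg–Landau problem developed in [M], and on cutting functions along annuli of small energy.

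Waves of prescribed speed were constructed in [M] for $N\ge3$. For the planar Gross–Pitaevskii equation, see [BR] for almost every subsonic speed and [GLQW] for all of them.

Two later papers are close to ours in method. Baldelli, Bieganowski and Mederski [BBM] simplify [M] for $N\ge4$, but keep the penalized problem. On $\mathbf R\times\mathbf T$, de Laire, Gravejat and Smets [LGS] exclude vanishing by averaging in the periodic variable, and then cut one profile out of the sequence.

We keep the labels of [CM] for the assumptions and for the two theorems.

**(A1)** $F$ is continuous on $[0,\infty)$ and $C^1$ near $1$, with $F(1)=0$ and $F'(1)=-1$.

**(A2)** $|F(s)|\le C(1+s^{p_0})$ for some $0<p_0<\frac2{N-2}$ (any finite $p_0>0$ if $N=2$).

**(A4)** $F$ is $C^2$ near $1$, and $F(s)=1-s+\frac12F''(1)(s-1)^2+O(|s-1|^3)$.

In the plane, the existence results read as follows.

**Theorem 0.1.** *Let $N=2$. Assume (A1), (A2), (A4) and $F''(1)\ne3$.*

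*(i) If $V\ge0$, then for each $q>0$ the minimum of $E$ on $\{Q=q\}$ is attained by a traveling wave with speed in $(0,v_s)$.*

*(ii) There is $k_\infty>0$, infinite if $V\ge0$, with the following property. For each $k\in(0,k_\infty)$, some traveling wave of speed $c\in(0,v_s)$ minimizes $E-cQ$ on $\{\int|\nabla\psi|^2=k\}$.*

*(iii) There is $q_\infty^\sharp>0$ such that, for each $q\in(0,q_\infty^\sharp)$, some traveling wave with speed in $(0,v_s)$ is a local minimizer of $E$ on $\{Q=q\}$.*

**Main result.** All minimization problems are posed in
$$\mathcal E=\{\psi\in H^1_{loc}(\mathbf R^N,\mathbf C):\ \nabla\psi\in L^2,\ |\psi|-1\in L^2\},$$
with the semi-distance $d_0(\psi,\phi)=\|\nabla\psi-\nabla\phi\|_2+\||\psi|-|\phi|\|_2$. Let
$$E_{min}(q)=\inf\{E(\psi):Q(\psi)=q\},\qquad q_0=\inf\{q>0:E_{min}(q)<v_sq\}.$$
Let $\mathcal S_q$ be the set of minimizers, and write $d^\pm$ for one-sided derivatives.

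**Theorem 1.1.** *Let $N\ge2$. Assume (A1), (A2) and $V\ge0$.*

*(i) $E_{min}$ is concave and increasing on $[0,\infty)$, $E_{min}(q)\le v_sq$, and $d^+E_{min}(0)=v_s$. As $q\to\infty$, $E_{min}(q)\to\infty$ and $E_{min}(q)/q\to0$.*

*(ii) Let $q>q_0$. Every sequence with $Q(\psi_n)\to q$ and $E(\psi_n)\to E_{min}(q)$ has a subsequence which, after translations, converges for $d_0$ to an element of $\mathcal S_q$. The set $\mathcal S_q$ is nonempty and orbitally stable for $d_0$.*

*(iii) For $q>0$, every $\psi\in\mathcal S_q$ solves (1.2) for some $c\in[d^+E_{min}(q),d^-E_{min}(q)]$. These speeds tend to $0$ as $q\to\infty$.*

*(iv) If $N=2$ and (A4) holds, then $q_0=0$ if and only if $F''(1)\ne3$. In that case the speeds tend to $v_s$ as $q\to0$. If $N\ge3$, then $q_0>0$ provided that*
$$V(s)\ge\tfrac12(s-1)^2-C|s-1|^{2+\frac4{2N-1}}\quad\text{near }s=1.\tag{1.3}$$

As in [CM], stability is asserted under well-posedness hypotheses on the flow, recalled in Section 7.

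Condition (1.3) is the only departure from the statement in [CM], which asserts $q_0>0$ for $N\geq 3$ without it. The proof there (Section 10, the bound $g(s)=O(s^2)$) uses $F(s)=1-s+O((s-1)^2)$. This is stronger than (1.3) and does not follow from (A1). Remark 4.3 shows that the assertion is false if (1.3) is dropped, or if its exponent is lowered. The other results of [CM] are not considered here.

**Notation and function spaces.** We write $x=(x_1,x')$, $\langle z,w\rangle=\operatorname{Re}(z\bar w)$, and
$$K(\psi)=\int|\nabla\psi|^2,\qquad M(\psi)=\int(|\psi|-1)^2,\qquad P(\psi)=\int V(|\psi|^2),\qquad H=K+M.$$
Thus $E=K+P$ and $\||\psi|-1\|_{H^1}^2\le H(\psi)$. The exponent $p=2p_0+2$ is Sobolev subcritical. By (A1) and (A2), for each $\varepsilon>0$,
$$|V(r^2)-2(r-1)^2|\le\varepsilon(r-1)^2+C_\varepsilon|r-1|^p\qquad(r\ge0).\tag{1.4}$$

A subset of $\mathcal E$ is *bounded* if $H$ is bounded on it. We write $\psi_n\rightharpoonup\psi$ if $(\psi_n)$ is bounded and $\psi_n\to\psi$ in $L^p_{loc}$. Then $\psi\in\mathcal E$, and $(\nabla\psi_n,|\psi_n|-1)$ converges weakly in $L^2$ to $(\nabla\psi,|\psi|-1)$. By Rellich's theorem, every bounded sequence has such a subsequence.

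Let $\varrho_\varepsilon\ge0$ be a standard mollifier supported in $B(0,\varepsilon)$. Then
$$K(\psi*\varrho_\varepsilon)\le K(\psi),\qquad\|\psi*\varrho_\varepsilon-\psi\|_2\le\varepsilon K(\psi)^{1/2}.\tag{1.5}$$

**Some ideas in the proofs.** The quantities $Q$ and $M$ change little under perturbations that are small in $L^2$ and bounded in $H^1$. A plain convolution is therefore enough to remove the vortices of a vanishing sequence (Lemma 3.1).

If a sequence has a nonconstant limit $\psi$, we do not cut the sequence. We choose a test function $v$, depending only on $\psi$, such that $\psi+v$ has almost no energy or momentum. Adding $v$ to $\psi_n$ then subtracts the energy and momentum of $\psi$ (Lemma 3.2). Perturbing a minimizing sequence by a fixed test function goes back to Brezis and Lieb [BL], and is also done in [BBM]. The point here is the choice of $v$.

Both directions of (iv) come from one completed square, formula (4.1). They require neither Kadomtsev–Petviashvili ground states nor Pohozaev identities.

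## 2. The momentum

We use the definition of [M, CM]. For real functions $g\in L^1$ and $\phi\in H^1_{loc}$ with $\nabla\phi\in L^2$, put $L(g+\partial_1\phi)=\int g$. Then
$$Q(\psi)=L(\langle i\partial_1\psi,\psi\rangle).$$

To see that $L$ is well defined, suppose $\partial_1\phi\in L^1$ and set $h(x')=\int\partial_1\phi\,dx_1$. For test functions $\beta(x')$ and $\chi(x_1)$ with $\chi(0)=1$, and for $j\ge2$,
$$\int h\,\partial_j\beta\,dx'=\lim_{R\to\infty}\int\partial_1\phi\;\chi(x_1/R)\,\partial_j\beta=\lim_{R\to\infty}\frac1R\int\partial_j\phi\;\chi'(x_1/R)\,\beta=0 .$$
So $h$ is constant and integrable, hence zero.

The decomposition in the next lemma is due to Gérard [G].

**Lemma 2.1.** *Every $\psi\in\mathcal E$ can be written $\psi=e^{i\phi}+w$, with $\phi$ real and smooth, $\nabla\phi\in L^2\cap L^\infty$, and $w\in H^1$. The momentum $Q(\psi)$ is defined, and*
$$Q(\psi+v)-Q(\psi)=\int\langle i\partial_1(2\psi+v),v\rangle\qquad\text{for all }v\in H^1.\tag{2.1}$$

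*Proof.* Let $u=\psi*\varrho_1$. Then $\psi-u\in H^1$ and $\nabla u\in L^2\cap L^\infty$. The function $|u|-1$ is Lipschitz and square integrable, so $|u|\ge\frac12$ outside a ball.

There $u=|u|e^{i\phi}$ with $\phi$ smooth and $|\nabla\phi|\le2|\nabla u|$. Indeed, the exterior of a ball is simply connected if $N\ge3$. If $N=2$, a nonzero winding number would give $\int_{|x|=r}|\nabla u|^2\ge\pi/(2r)$ for all large $r$, which is impossible. Multiply $\phi$ by a cutoff equal to $1$ near infinity, to extend it to $\mathbf R^N$. Then $w=\psi-e^{i\phi}\in H^1$.

We have $\langle iw,e^{i\phi}\rangle\in H^1$ and
$$\langle i\partial_1\psi,\psi\rangle=\partial_1\big(\langle iw,e^{i\phi}\rangle-\phi\big)+\langle i\partial_1(2e^{i\phi}+w),w\rangle .$$
Hence $Q(\psi)=\int\langle i\partial_1(2e^{i\phi}+w),w\rangle$. Replacing $w$ by $w+v$ and integrating by parts gives (2.1). $\square$

By (1.4) and (2.1), the functionals $K,M,P,Q$ are continuous on $\psi+H^1$ for the $H^1$ norm. The definition also gives $Q(\bar\psi)=-Q(\psi)$ and $Q(\psi(\cdot/\sigma))=\sigma^{N-1}Q(\psi)$. If $\psi=\rho e^{i\theta}\in\mathcal E$, with $\rho,\theta$ of class $C^1$ and $\frac12\le\rho\le2$, then $\langle i\partial_1\psi,\psi\rangle=-\rho^2\partial_1\theta$, and so
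$$Q(\psi)=\int(1-\rho^2)\,\partial_1\theta.\tag{2.2}$$

As in [CM], concavity will come from reflections. Let $\psi_t^\pm$ be symmetric about $\{x_N=t\}$ and equal to $\psi$ on $\{\pm(x_N-t)>0\}$. For $G\in\{K,P,Q\}$ there is $g\in L^1$, with integral $G(\psi)$, such that
$$G(\psi_t^\pm)=2\int_{\{\pm(x_N-t)>0\}}g\qquad\text{for all }t.\tag{2.3}$$
For $Q$, this is seen by reflecting both terms of a decomposition $\langle i\partial_1\psi,\psi\rangle=g+\partial_1\phi$.

## 3. Regularization and removal of a profile

In this section $V$ may have either sign. A bounded sequence *vanishes* if no subsequence has translates that converge, in the sense $\rightharpoonup$, to a nonconstant function. Any sequence with $H(\psi_n)\to0$ vanishes.

**Lemma 3.1.** *If $(\psi_n)$ vanishes and $H_n=H(\psi_n)$, then*
$$P(\psi_n)=2M(\psi_n)+o(H_n),\qquad v_s|Q(\psi_n)|\le E(\psi_n)+o(H_n).$$

*Proof.* Fix $\varepsilon\in(0,1)$. Put $f_n=|\psi_n|-1$ and $u_n=\psi_n*\varrho_\varepsilon$. For any points $y_n$, the sequence $\psi_n(\cdot+y_n)$ is precompact in $L^p_{loc}$, and all its limit points are constants of modulus one. Therefore
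$$\sup_y\|f_n\|_{L^p(y+[0,1]^N)}\to0,\qquad\||u_n|-1\|_\infty\to0 .$$

As in Lions' lemma [L], we sum the Sobolev inequality over the cubes $D$ of the unit lattice:
$$\int|f_n|^p\le o(1)\sum_D\|f_n\|_{L^p(D)}^2=o(H_n).$$
With (1.4), this proves the first claim.

For large $n$ we can write $u_n=\rho e^{i\theta}$ on $\mathbf R^N$. By (2.2),
$$\sqrt2\,|Q(u_n)|\le(2\sqrt2+o(1))\int|\rho-1|\,\rho|\nabla\theta|\le(1+o(1))\big(K(u_n)+2M(u_n)\big).$$
By (1.5) and (2.1),
$$K(u_n)\le K(\psi_n),\qquad M(u_n)\le M(\psi_n)+2\varepsilon H_n,\qquad|Q(u_n)-Q(\psi_n)|\le2\varepsilon H_n.$$
Hence $\sqrt2\,|Q(\psi_n)|\le E(\psi_n)+(7\varepsilon+o(1))H_n$, and $\varepsilon$ is arbitrary. $\square$

**Lemma 3.2.** *If $\psi_n\rightharpoonup\psi$, there are $\zeta_n\in\mathcal E$ such that*
$$G(\psi_n)=G(\psi)+G(\zeta_n)+o(1)\qquad\text{for all }G\in\{K,M,P,Q\}.$$

*Proof.* For fixed $v\in C_c^\infty$,
$$G(\psi_n+v)-G(\psi_n)\to G(\psi+v)-G(\psi).\tag{3.1}$$
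For $K$ and $Q$ this follows from the weak convergence of $\nabla\psi_n$ and (2.1). For $M$ and $P$ it follows from convergence in $L^p(\operatorname{supp}v)$.

Write $\psi=e^{i\phi}+w$ as in Lemma 2.1. There are real $\phi_j\in C_c^\infty$ with $\nabla\phi_j\to\nabla\phi$ in $L^2$, because an $L^2$ gradient orthogonal to all gradients of test functions is harmonic, hence zero. The maps $e^{i(\phi-\phi_j)}$ belong to $\psi+H^1$. They satisfy $M=P=Q=0$ and $K\to0$.

Since $C_c^\infty$ is dense in $H^1$, there are thus $v_j\in C_c^\infty$ with $G(\psi+v_j)\to0$ for all four functionals. By (3.1), we may take $\zeta_n=\psi_n+v_{j(n)}$ with $j(n)\to\infty$ slowly enough. $\square$

**Corollary 3.3.** *$E$ and $Q$ are continuous for $d_0$.*

*Proof.* Only $Q$ needs an argument. Let $d_0(\psi_n,\psi)\to0$. Any subsequence has a further subsequence with $\psi_n\rightharpoonup\psi+z$, where $z$ is a constant and $|\psi+z|=|\psi|$. We have $Q(\psi+z)=Q(\psi)$, since $\langle i\partial_1\psi,z\rangle=\partial_1\langle i\psi,z\rangle$. Lemma 3.2 gives $H(\zeta_n)\to0$, so $Q(\zeta_n)\to0$ by Lemma 3.1. Hence $Q(\psi_n)\to Q(\psi)$. $\square$

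## 4. Minimizing the energy at fixed momentum

**Lemma 4.1.** *If $V\ge0$, then $H\le C(E+E^3)$ on $\mathcal E$.*

*Proof.* Choose $\delta>0$ such that $V(r^2)\ge(r-1)^2$ for $|r-1|\le2\delta$. Let $f=||\psi|-1|$ and $A=\{f>2\delta\}$. Then $\int_{A^c}f^2\le E$. The $W^{1,1}$ Sobolev inequality for $\min((f-\delta)_+,\delta)$ gives
$$\delta|A|^{\frac{N-1}N}\le C\int_{\{\delta<f<2\delta\}}|\nabla f|\le\frac C\delta\int_{A^c}f|\nabla f|\le \frac C\delta E.$$
The Sobolev and Hölder inequalities give $\|(f-2\delta)_+\|_2^2\le C|A|^{2/N}K$. Thus
$$\int_Af^2\le C\big(|A|+|A|^{2/N}E\big)\le C\big(E^{\frac N{N-1}}+E^{\frac{N+1}{N-1}}\big).\qquad\square$$

Let $\psi=\rho e^{i\theta}$ be as in (2.2), and set $a=(1-\rho^{-2})/\sqrt2$. Then $Q(\psi)=-\sqrt2\int\rho^2a\,\partial_1\theta$. Completing the square, with $e_1=(1,0,\dots,0)$, we obtain
$$E(\psi)-v_sQ(\psi)=\int\tfrac12\rho^6|\nabla a|^2+\rho^2|\nabla\theta+ae_1|^2+W(a),\tag{4.1}$$
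where
$$W(a)=V(s)-\frac{(s-1)^2}{2s},\qquad s=\frac1{1-\sqrt2a}.$$
By (A1), $W(a)=o(a^2)$ as $a\to0$. Under (A4),
$$W(a)=\tfrac{\sqrt2}3\,(3-F''(1))\,a^3+O(a^4).\tag{4.2}$$

From now on $\nu=2N-1$. Our test functions use the long-wave scaling of [JR], with an arbitrary profile.

**Lemma 4.2.** *Let $q>0$, with $V$ of either sign. There are functions with $Q=q$, $P\ge0$, and $E$ arbitrarily close to $v_sq$. If $N=2$, (A4) holds and $F''(1)\ne3$, they can be chosen with $E<v_sq$.*

*Proof.* Fix a real $\chi\in C_c^\infty$ such that $b=\partial_1\chi$ satisfies $\int b^3\ne0$. For small $t\ne0$ and $\varepsilon>0$, define $\psi=\rho e^{i\theta}$ by
$$\theta=-\frac t\varepsilon\,\chi(\varepsilon x_1,\varepsilon^2x'),\qquad a=-\partial_1\theta=t\,b(\varepsilon x_1,\varepsilon^2x').$$
Then $P(\psi)\ge0$ and
$$Q(\psi)=\varepsilon^{-\nu}t^2\int\frac{\sqrt2\,b^2}{1-\sqrt2\,tb}.$$
Choose $\varepsilon$ so that $Q(\psi)=q$. As $t\to0$, the ratio $\varepsilon^\nu/t^2$ has a positive limit.

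Both $\nabla a$ and $\nabla\theta+ae_1$ are $O(|t|\varepsilon)$, and are supported in a set of measure $O(\varepsilon^{-\nu})$. So (4.1) gives
$$E(\psi)-v_sq=\varepsilon^{-\nu}\Big(O(|t|^{2+4/\nu})+\int W(tb)\Big).\tag{4.3}$$
This tends to $0$ with $t$. If $N=2$, then $2+4/\nu>3$. By (4.2), the right side is then negative for small $t$ of a suitable sign whenever $F''(1)\ne3$. $\square$

**Remark 4.3.** Let $N\ge3$ and $0<\alpha<4/\nu$. Take $V(s)=\frac12(s-1)^2-|s-1|^{2+\alpha}$ near $1$, extended to a nonnegative $C^2$ function that is constant for large $s$. Then $F=-V'$ satisfies (A1) and (A2), and $W(a)\sim-|\sqrt2a|^{2+\alpha}$. For every $q>0$, (4.3) is negative for small $t$. Thus $q_0=0$, and the exponent in (1.3) is optimal.

In the rest of this section $V\ge0$.

*Proof of Theorem 1.1 (i).* The function $E_{min}$ is even, and $0\le E_{min}(q)\le v_s|q|$ by Lemma 4.2.

*Step 1. Concavity.* Let $q_1,q_2>0$ and $Q(\psi)=\frac12(q_1+q_2)$. By (2.3), there is $t$ with $Q(\psi_t^+)=q_1$ and $Q(\psi_t^-)=q_2$. Hence
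$$2E(\psi)=E(\psi^+_t)+E(\psi^-_t)\ge E_{min}(q_1)+E_{min}(q_2).$$
So $E_{min}$ is midpoint concave and locally bounded on $(0,\infty)$, and it is continuous at $0$. It is therefore continuous and concave on $[0,\infty)$. Being nonnegative, it is nondecreasing.

*Step 2. The slope at $0$.* Let $q_n\downarrow0$, $Q(\psi_n)=q_n$ and $E(\psi_n)\le E_{min}(q_n)+q_n^2$. Lemma 4.1 gives $H(\psi_n)=O(q_n)$. Lemma 3.1 then gives $v_sq_n\le E_{min}(q_n)+o(q_n)$.

*Step 3. Sublinear growth.* Let $\gamma(x_1)=e^{-2\pi ix_1/\ell}-1$ on $[0,\ell]$ and $\gamma=0$ elsewhere. Let $\beta(x')=\min(1,(R-|x'|)_+)$, and put $\psi=1+\gamma\beta$. By (2.1), $Q(\psi)=2\pi\int\beta^2dx'$, which is of order $R^{N-1}$. Since $|\psi|=1$ wherever $\beta\in\{0,1\}$,
$$E(\psi)\le\frac{4\pi^2}\ell\int\beta^2dx'+C_\ell R^{N-2}.$$
Letting $R\to\infty$, we see that the nonincreasing function $E_{min}(q)/q$ has limit at most $2\pi/\ell$, for every $\ell$.

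*Step 4. Unboundedness.* Suppose that $m=\sup E_{min}<\infty$. Take $\psi_n$ with $Q(\psi_n)=n$ and $E(\psi_n)\to m$. By Lemmas 4.1 and 3.1, this sequence is bounded and does not vanish. After translation and extraction, $\psi_n\rightharpoonup\psi$ with $E(\psi)>0$. Lemma 3.2 gives $Q(\zeta_n)\to\infty$ and $E(\zeta_n)\to m-E(\psi)<m$. This contradicts $E(\zeta_n)\ge E_{min}(Q(\zeta_n))\to m$.

Finally, a concave function that tends to $+\infty$ is strictly increasing. $\square$

*Proof of compactness in Theorem 1.1 (ii).* Since $q>q_0$, concavity gives $E_{min}(q)<v_sq$. By Lemmas 4.1 and 3.1, $(\psi_n)$ is bounded and does not vanish. After translation and extraction, $\psi_n\rightharpoonup\psi$ with $E(\psi)>0$. Let $q_1=Q(\psi)$. Lemma 3.2 gives
$$Q(\zeta_n)\to q-q_1,\qquad E(\zeta_n)\to m:=E_{min}(q)-E(\psi)\ge0.$$

Suppose $m>0$. Then $E(\psi)$ and $m$ are both smaller than $E_{min}(q)$. Since $E_{min}$ is even, nondecreasing on $[0,\infty)$ and continuous at $q$, this forces $|q_1|<q$ and $|q-q_1|<q$. Thus $0<q_1<q$, and
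$$E_{min}(q)=E(\psi)+m\ge E_{min}(q_1)+E_{min}(q-q_1).$$
A concave function that is zero at $0$ and satisfies this inequality touches its chord at $q_1$. It is therefore linear on $[0,q]$. By Step 2 its slope is $v_s$, which contradicts $E_{min}(q)<v_sq$.

So $m=0$. Lemmas 4.1 and 3.1 give $H(\zeta_n)\to0$ and $Q(\zeta_n)\to0$. Hence $\psi\in\mathcal S_q$ and $H(\psi_n)\to H(\psi)$. Weak convergence in $L^2$ and convergence of the norms give $d_0(\psi_n,\psi)\to0$. $\square$

*Proof of Theorem 1.1 (iii).* Since $Q(\psi)\ne0$, we have $\partial_1\psi\not\equiv0$. By (2.1), there is $v_0\in C_c^\infty$ with $Q'(\psi)v_0=1$. Put $c=E'(\psi)v_0$. For $v\in C_c^\infty$, both $E$ and $Q$ are $C^1$ on $\psi+\mathbf Rv_0+\mathbf Rv$. The Lagrange rule gives $E'(\psi)v=cQ'(\psi)v$, which is (1.2). Moreover,
$$E_{min}(q+t+O(t^2))\le E(\psi+tv_0)=E_{min}(q)+ct+o(t).$$
Letting $t\to0^\pm$ and using (i), we find
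$$0<d^+E_{min}(q)\le c\le d^-E_{min}(q)\le E_{min}(q)/q.\tag{4.4}$$
In particular, $c\to0$ as $q\to\infty$. $\square$

If $N=2$, (A4) holds and $F''(1)\ne3$, Lemma 4.2 gives $q_0=0$. By concavity, $d^\pm E_{min}(q)\to v_s$ as $q\downarrow0$. With (4.4), this proves the corresponding part of Theorem 1.1 (iv), and also Theorem 0.1 (i).

The proof of Theorem 1.1 is completed in Sections 7 and 8, which do not use Sections 5 and 6.

## 5. Minimizing the action at fixed kinetic energy ($N=2$)

In Sections 5 and 6 the hypotheses of Theorem 0.1 are in force. The dilation $\psi_\sigma=\psi(\cdot/\sigma)$ preserves $K$, multiplies $Q$ by $\sigma$, and multiplies $P$ by $\sigma^2$.

If $V\ge0$, put $k_\infty=\infty$. Otherwise, use (1.4) and the Gagliardo–Nirenberg inequality $\int||\psi|-1|^p\le CK^{(p-2)/2}M$ to choose a finite $k_\infty>0$ such that $P\ge M$ whenever $K<k_\infty$. In both cases,
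$$P\ge0\quad\text{and}\quad H\le C(E+E^3)\qquad\text{on }\mathcal U=\{K<k_\infty\}.\tag{5.1}$$

*Proof of Theorem 0.1 (ii).* Let $I=P-Q$ and $I_{min}(k)=\inf\{I(\psi):K(\psi)=k\}$ for $0\le k<k_\infty$. Note that
$$(E-cQ)(\psi_c)=K(\psi)+c^2I(\psi).\tag{5.2}$$

*Step 1. Bounds.* Theorem 1.1 (i), applied to $F(s)=1-s$, shows that $Q$ is bounded on bounded sets. By (5.1), it is bounded on $\{K\le k,\ P\le1\}$. Dilating, we get
$$|Q|\le C_k\sqrt P\qquad\text{on }\{K\le k\}.\tag{5.3}$$
So $I\ge P-C_k\sqrt P$ there. Thus $I_{min}$ is locally bounded below, and minimizing sequences are bounded.

*Step 2. The shape of $I_{min}$.* Reflection, as in Section 4, shows that $I_{min}$ is concave on $(0,k_\infty)$.

Let $K(\psi_n)=k_n\downarrow0$ and $I(\psi_n)<0$. By (5.3), $P(\psi_n)>0$. We have $I\ge-Q^2/(4P)$, and this quotient is invariant under dilations. Dilate so that $P=k_n$. Then (5.1) and Lemma 3.1 give $\sqrt2|Q|\le2k_n+o(k_n)$. Therefore $I_{min}(k)\ge-k/2+o(k)$ as $k\to0$.

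On the other hand, Lemma 4.2 and (5.2) with $c=\sqrt2$ give arbitrarily small $k$ with $I_{min}(k)<-k/2$. Hence $I_{min}$ is continuous and concave on $[0,k_\infty)$, has slope $-\frac12$ at $0$, and satisfies $I_{min}(k)<-k/2$ for all $k\in(0,k_\infty)$. In particular, it is linear on no interval $[0,k]$.

*Step 3. Existence.* Let $K(\psi_n)=k$ and $I(\psi_n)\to I_{min}(k)$. By (5.2), $E-v_sQ$ has a negative limit along $(\psi_n)_{\sqrt2}$. By Lemma 3.1, the sequence does not vanish. We may thus assume $\psi_n\rightharpoonup\psi$ with $k_1=K(\psi)\in(0,k]$. Lemma 3.2 gives
$$I_{min}(k)\ge I(\psi)+I_{min}(k-k_1)\ge I_{min}(k_1)+I_{min}(k-k_1).$$
By Step 2 this forces $k_1=k$, so $\psi$ is a minimizer.

Since $\psi$ is not harmonic, $K'(\psi)\ne0$. As in the proof of (4.4), $I'(\psi)=\mu K'(\psi)$ with $\mu\le I_{min}(k)/k<-\frac12$. Put $c=(-\mu)^{-1/2}\in(0,v_s)$. By (5.2), $\psi_c$ is a critical point of $E-cQ$ and minimizes it on $\{K=k\}$. $\square$

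## 6. Local minimizers of the energy ($N=2$)

*Proof of Theorem 0.1 (iii).* In view of (i), we may assume $k_\infty<\infty$. Put
$$e(q)=\inf\{E(\psi):\psi\in\mathcal U,\ Q(\psi)=q\},\qquad q_\infty^\sharp=k_\infty/(2v_s).$$
The function $e$ is even. Dilations with $\sigma<1$ show that it is nondecreasing on $[0,\infty)$.

Let $0<q<q_\infty^\sharp$. The test functions of Lemma 4.2 satisfy $K\le E<v_sq<k_\infty/2$, so $e(q)<v_sq$. Almost minimizers therefore have $K<k_\infty/2$, and their reflections stay in $\mathcal U$. Steps 1 and 2 of Section 4, with (5.1) in place of Lemma 4.1, show that $e$ is continuous and concave on $[0,q_\infty^\sharp)$, with slope $v_s$ at $0$.

The compactness proof of Section 4 now applies to $e$. Indeed, $K(\psi)+K(\zeta_n)=K(\psi_n)+o(1)$, so $\psi\in\mathcal U$ and $\zeta_n\in\mathcal U$ for large $n$. Thus $e(q)$ is attained. Since $\mathcal U$ is open for $d_0$, the minimizer is a local minimizer of $E$ on $\{Q=q\}$.

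By (5.3), minimizers have $P>0$. Dilating them shows that $e$ is strictly increasing on $[0,q_\infty^\sharp)$. The proof of (4.4) then gives (1.2) with $0<c\le e(q)/q<v_s$. $\square$

## 7. Orbital stability

We return to the setting of Theorem 1.1. The hypotheses on the Cauchy problem made in [CM, Section 7] include the following, which are all we use.

**(P)** Each $\psi_0\in\mathcal E$ gives a unique maximal solution $\Phi$ of (1.1), with $\Phi-\psi_0\in C([0,T),H^1)$. Moreover:

- $E$ is conserved, and $T=\infty$ if $\Phi$ stays bounded in $\mathcal E$;
- if $\Delta\psi_0\in L^2$, then $\Delta\Phi\in C([0,T),L^2)$;
- if $\|\psi_0^n-\psi_0\|_{H^1}\to0$, then $d_0(\Phi_n(t),\Phi(t))\to0$ for each $t<T$.

These hold for the Gross–Pitaevskii equation with $N=2,3$ [G]; see [Ga] for other nonlinearities. By Lemma 4.1, all solutions are global.

**Lemma 7.1.** *Under (P), the momentum is conserved.*

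*Proof.* We follow [CM]. Suppose first that $\Delta\psi_0\in L^2$. Then $\partial_1\Phi$ is continuous in time with values in $H^1$. By the equation, $\partial_t\Phi$ is continuous with values in $L^2+L^{p'}\subset H^{-1}$. So (2.1) gives
$$\frac d{dt}Q(\Phi)=2\int\langle\partial_1\Phi,\Delta\Phi+F(|\Phi|^2)\Phi\rangle=-\int\partial_1\big(|\nabla\Phi|^2+V(|\Phi|^2)\big)=0.$$
The last equality holds because the energy density and its $x_1$-derivative are integrable. For general data, approximate $\psi_0$ by $\psi_0*\varrho_\varepsilon$, and use (P) and Corollary 3.3. $\square$

*Proof of stability in Theorem 1.1 (ii).* We use the argument of Cazenave and Lions [CL]. If stability fails, there are solutions $\Phi_n$ and times $t_n$ with
$$d_0(\Phi_n(0),\mathcal S_q)\to0,\qquad d_0(\Phi_n(t_n),\mathcal S_q)\ge\varepsilon>0.$$
By Section 4, $\mathcal S_q$ is compact modulo translations. After translation and extraction, $\Phi_n(0)$ therefore converges for $d_0$ to an element of $\mathcal S_q$. Corollary 3.3 and the conservation laws give $Q(\Phi_n(t_n))\to q$ and $E(\Phi_n(t_n))\to E_{min}(q)$. Compactness of minimizing sequences contradicts the choice of $t_n$. $\square$

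## 8. Small energy minimizers

It remains to prove that $q_0>0$ in two cases: $N\ge3$ with (1.3), and $N=2$ with (A4) and $F''(1)=3$. In both,
$$W(a)\ge-C|a|^{2+4/\nu}\qquad\text{for small }|a|.\tag{8.1}$$
In the first case this holds because $2+4/\nu<3$. In the second it follows from (4.2).

The next inequality is related to the anisotropic Sobolev inequalities used for the Kadomtsev–Petviashvili equation. We prove it by Rumin's method [R].

**Lemma 8.1.** *If $a\in H^1$ and $\nabla\theta\in L^2$, then*
$$\int|a|^{2+4/\nu}\le C\|a\|_2^{4/\nu}D,\qquad\text{where }D=\int|\nabla a|^2+|\nabla\theta+ae_1|^2 .$$

*Proof.* The vector $\widehat{\nabla\theta}(\xi)$ is parallel to $\xi$, and the distance from $e_1$ to $\mathbf C\xi$ is $|\xi'|/|\xi|$. By Plancherel's theorem,
$$D\ge\int\omega\,|\hat a|^2,\qquad\omega(\xi)=|\xi|^2+|\xi'|^2/|\xi|^2 .$$
The set $\{\omega\le t\}$ lies in $\{|\xi_1|\le\sqrt t,\ |\xi'|\le t\}$, so its measure is at most $Ct^{\nu/2}$. Define $a_t$ by $\hat a_t=\mathbf 1_{\{\omega>t\}}\hat a$. The Cauchy–Schwarz inequality gives $\|a-a_t\|_\infty\le C\|a\|_2t^{\nu/4}$. Hence, for $a\not\equiv0$,
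$$D\ge\int_0^\infty\|a_t\|_2^2\,dt\ge\int\!\!\int_0^\infty\big(|a(x)|-C\|a\|_2t^{\nu/4}\big)_+^2\,dt\,dx=C'\|a\|_2^{-4/\nu}\int|a|^{2+4/\nu}.\qquad\square$$

*End of the proof of Theorem 1.1 (iv).* Suppose that (8.1) holds and $q_0=0$. By Section 4, there are $q_n\downarrow0$ and $\psi_n\in\mathcal S_{q_n}$ with $E(\psi_n)<v_sQ(\psi_n)$. They solve (1.2) with $c_n\in(0,v_s)$, and $H(\psi_n)\to0$ by Lemma 4.1.

We claim that $|\psi_n|\to1$ uniformly. The function $u_n=e^{ic_nx_1/2}\psi_n$ satisfies
$$-\Delta u_n=b_nu_n,\qquad b_n=c_n^2/4+F(|u_n|^2).$$
On unit balls, uniformly in $n$ and in the center, $u_n$ is bounded in $L^p$ and $b_n$ is bounded in $L^r$, where $r=p/(p-2)>N/2$.

A local bound in $L^m$, with $m\ge p$, gives an interior bound in $W^{2,t}$, where $\frac1t=\frac1m+\frac1r<1$. The Sobolev embedding then either lowers $\frac1m$ by the fixed amount $\frac2N-\frac1r>0$, or gives every finite exponent. After finitely many steps, $u_n$ and $b_n$ are locally bounded in every $L^m$, $m<\infty$. Hence $u_n$ is bounded in $C^1(\mathbf R^N)$. Since $M(\psi_n)\to0$, the claim follows.

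For large $n$ we may thus write $\psi_n=\rho_ne^{i\theta_n}$, and the corresponding functions $a_n$ tend to $0$ in $L^2\cap L^\infty$. Let $D_n$ be the quantity of Lemma 8.1 for $(a_n,\theta_n)$. By (4.1), (8.1) and that lemma,
$$E(\psi_n)-v_sQ(\psi_n)\ge\big(\tfrac14-C\|a_n\|_2^{4/\nu}\big)D_n\ge0$$
for large $n$. This contradiction completes the proof of Theorem 1.1. $\square$
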